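\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{es}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\de}{\partial}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Span}{\operatorname{span}}
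\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Eig}[1]{\mathcal{E}\!\left( {#1} \right)}
\newcommand{\scl}[2]{\left\langle {#1}, {#2} \right\rangle}

\title{Eigenpoint collinearities in every degree and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{eigenpoints} of a homogeneous polynomial are the points of projective space at which its gradient is proportional to the position vector. For all $n\ge 2$ and $3\le k\le d$, we determine the irreducible components of the locus of forms of degree~$d$ on~$\p^n$ with $k$ aligned eigenpoints, together with their dimensions and degrees. The case of plane cubics is a theorem of Beorchia, Gallet and Logar. We also answer their question on the components and the degrees of the loci of plane cubics with any prescribed configuration of alignments.
\end{abstract}

\maketitle

\section{Introduction}

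The eigenvectors of a general symmetric matrix form a basis. A symmetric tensor of higher order has many more eigenvectors, and one may ask for which tensors they are in special position. This paper studies the simplest special position, in which several of them, regarded as projective points, lie on a line. We first recall what is known.

\subsection*{Aligned eigenpoints in the literature}
Eigenvectors of tensors go back to Lim \cite{Lim} and Qi \cite{Qi}. For a form $f\in\C[x_0,\dots,x_n]_d$, the \emph{eigenscheme} $\Eig f\subset\p^n$ is defined by the $2\times2$ minors of the matrix with rows $x$ and~$\nabla f$. We call $f$ \emph{regular} if $\Eig f$ is reduced and zero-dimensional. A general form is regular, and has $\sum_{i=0}^n(d-1)^i$ eigenpoints \cite{CS, ASS}. Since the minors have degree~$d$, at most $d$ eigenpoints of a regular form are aligned. Configurations of eigenpoints in the plane are studied in \cite{ASS, BGV}, and forms with an eigenpoint on a \emph{fixed} linear space in~\cite{OS}.

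For $n\ge2$ and $3\le k\le d$, we set
\[
 \sL_{n,d,k}:=\overline{\{[f] \mid f \text{ is regular and has $k$ aligned eigenpoints}\}}\subset\p\bigl(\C[x_0,\dots,x_n]_d\bigr).
\]
Beorchia, Gallet and Logar \cite[Section~5]{BGL} prove that $\sL_{2,3,3}$ is an irreducible hypersurface of degree~$15$. With the help of computer algebra, they also decide which patterns of alignments occur among the seven eigenpoints of a plane cubic. In their final remark they ask for the irreducible components and the degrees of the corresponding loci.

A related computation is due to Ferrer and Vainsencher \cite[Section~2]{FV}, who find the degree of the locus of polynomial vector fields with an invariant line. This is the counterpart of the case $k=d$ for tensors that need not be symmetric. The conditions imposed on such tensors are always independent. For gradients they are not, and we shall see that this creates new components.

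\subsection*{Our results}
We describe $\sL_{n,d,k}$ in the whole range of the parameters. Let $q=x_0^2+\dots+x_n^2$; its zero locus is the \emph{isotropic quadric}.

\begin{theorem}
\label{theorem:components}
Let $n\ge2$ and $3\le k\le d$. The locus $\sL_{n,d,k}$ has an irreducible component $\sL^0$ of codimension $(n-1)(k-2)$ whose general member has exactly one aligned $k$-tuple of eigenpoints, on a line transversal to the isotropic quadric. Moreover:
\begin{enumerate}
 \item If $n=2$ or $2k\le d+3$, then $\sL_{n,d,k}=\sL^0$.
 \item If $n=3$ and $2k\ge d+4$, there are exactly two other components, each of codimension~$d$ and degree $d(d+1)$. They consist of the surfaces containing a line of the first, respectively the second, ruling of the isotropic quadric.
 \item If $n\ge4$ and $2k\ge d+4$, there is exactly one other component $\sL^{\mathrm{iso}}$, of codimension $(n-3)(k-2)+d$.
\end{enumerate}
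\end{theorem}

To give the degrees, let $G$ be the Grassmannian of two-dimensional subspaces $W\subset\C^{n+1}$, with tautological subbundle $S$ and quotient bundle~$Q$. The projective bundle $A=\p(\Sym^kS^*)$ parametrizes the pairs $(W,Z)$, where $Z\subset\p(W)$ is a subscheme of length~$k$. Let $M_m$ be the bundle of rank $k$ on $A$ with fiber $H^0(\sO_Z(m))$. We write $c$ for the total Chern class and $s=1/c$. We put $r:=2k-d-4$ and
\begin{align*}
 \Theta&:=\frac{c(Q^*\otimes M_{d-1})\,c(\Sym^dS^*)\,c_3(\Sym^2S^*)}{c(M_{d-2})},\\
 \rho&:=\sum_{\substack{i,j\ge0\\ i+j\le r}}\binom{r+3-i}{j+3}\,c_i\bigl(S^*\otimes M_{d-1}-\Sym^dS^*\bigr)\,s_j(\Sym^2S^*).
\end{align*}
Note that $\Theta=0$ if $n=2$, and $\rho=0$ if $r<0$.

\begin{theorem}
\label{theorem:degrees}
The components in Theorem~\ref{theorem:components} have degrees
\[
 \deg\sL^0=\int_A\left(\frac{c(M_{d-1})^{n+1}}{c(M_{d-2})}-\rho\,\Theta\right),\qquad
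 \deg\sL^{\mathrm{iso}}=\int_A\Theta .
\]
\end{theorem}

\begin{corollary}
\label{corollary:plane}
For $3\le k\le d$, the locus $\sL_{2,d,k}$ is irreducible of codimension $k-2$ and degree
\[
 \frac{d-k+1}{4}\binom{2d-k}{k-2}\Bigl((2d-2k+1)\,d^2+3d+(d-k+1)(d-k+2)\Bigr).
\]
In particular, $\sL_{2,d,3}$ is an irreducible hypersurface of degree
\[
 \tfrac12(d-1)(d-2)(2d-3)(d^2-d-1).
\]
\end{corollary}

Our last result answers the question of~\cite{BGL}. We use the configurations $(C_1),\dots,(C_8)$ of that paper, recalled in Table~\ref{table:loci}; its ninth configuration is the Fano plane, which does not exist over~$\C$. The \emph{locus of $(C_i)$} is the closure in $\p^9$ of the set of regular ternary cubics whose eigenpoints, suitably numbered, have at least the alignments of~$(C_i)$. The configuration is \emph{strict} if there are no others. We identify $P\in\C^3$ with the linear form $\scl Px$, write $\de_P$ for the derivative in the direction~$P$, and set
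\begin{align*}
 X_2&:=\overline{\SO_3(\C)\cdot\p\bigl(\Span(x^3,y^3,z^3,x^2z,y^2z)\bigr)},\\
 X_3&:=\{[f]\mid \de_Pf\in\Span(P^2,q)\text{ for some }P\in\p^2\},\\
 X_5&:=\{[f]\mid \de_Pf\in\Span(P^2)\text{ for some }P\in\p^2\}.
\end{align*}
Finally, $X_8$ is the Grassmannian $\mathrm{Gr}(2,5)$ in its Pl\"ucker embedding, for the linear identification of ternary cubics with $\bigwedge^2\C^5$ given in Proposition~\ref{proposition:omega}.

\begin{theorem}
\label{theorem:cubics}
The varieties $X_2,X_3,X_5,X_8$ are irreducible, and the general member of $X_i$ has its eigenpoints in a strict $(C_i)$ configuration. The irreducible components of the loci of $(C_1),\dots,(C_8)$, with their dimensions and degrees, are those of Table~\ref{table:loci}.
\end{theorem}

\begin{table}[ht]
\caption{The loci of plane cubics with prescribed alignments. The first row is due to \cite{BGL}.}
\centering
\begin{tabular}{|clccc|}\hline
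 config. & aligned triples & components & dim. & degrees\\ \hline
 $(C_1)$ & 123 & $\sL_{2,3,3}$ & 8 & 15\\
 $(C_2)$ & 123, 145 & $X_2,\ X_3$ & 7, 7 & 33, 16\\
 $(C_3)$ & 123, 145, 167 & $X_3$ & 7 & 16\\
 $(C_4)$ & 123, 145, 246 & $X_5,\ X_8$ & 6, 6 & 22, 5\\
 $(C_5)$ & 123, 145, 167, 246 & $X_5,\ X_8$ & 6, 6 & 22, 5\\
 $(C_6)$ & 123, 145, 246, 356 & $X_8$ & 6 & 5\\
 $(C_7)$ & 123, 145, 167, 246, 257 & $X_8$ & 6 & 5\\
 $(C_8)$ & 123, 145, 167, 246, 257, 347 & $X_8$ & 6 & 5\\ \hline
\end{tabular}
\label{table:loci}
\end{table}

\subsection*{Content of the paper}
Section~\ref{conditions} introduces an incidence scheme and finds its components. Section~\ref{locus} studies their images and proves Theorem~\ref{theorem:components}. Section~\ref{degrees} computes the degrees. Section~\ref{configurations}, which is independent of the previous three, treats plane cubics. No proof relies on computer algebra.

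\subsection*{Notation and preliminaries}
We set $V=\C^{n+1}$, $R_d=\C[x_0,\dots,x_n]_d$ and $\p^N=\p(R_d)$. The bilinear form $\scl\cdot\cdot$ of $q$ identifies $V$ with $V^*$. A subspace is \emph{isotropic} if $q$ vanishes identically on it. Projective bundles parametrize one-dimensional subspaces, and we follow \cite{Fulton} for intersection theory.

The eigenscheme is the zero scheme of the section $\nabla f \bmod x$ of $T_{\p^n}(d-2)$. If $\nabla f(p)=\lambda_p\,p$, the differential of this section at $p$ is
\[
 D_p:=\Hess f(p)-\lambda_p\Id\colon V/\C p\longrightarrow V/\C p .
\]
A form is regular if and only if all the $D_p$ are invertible. Hence the eigenpoints give a finite \'etale cover of the open set of regular forms, and on this set it is a closed condition to have prescribed alignments.

\section{Conditions imposed by \texorpdfstring{$k$}{k} aligned eigenpoints}
\label{conditions}

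For $(W,Z)\in A$, we have $Z\subset\Eig f$ if and only if $\nabla f=\lambda x$ on $Z$ for some $\lambda\in H^0(\sO_Z(d-2))$. It is convenient to keep $\lambda$ as an unknown.

\begin{definition}
Let $B=\p\bigl((R_d\otimes\sO_A)\oplus M_{d-2}\bigr)$, with points $(W,Z,[f:\lambda])$, and let $H=c_1(\sO_B(1))$. The \emph{incidence scheme} $\sI\subset B$ is the zero scheme of the section
\[
 \sigma:=\bigl(df-\tfrac12\lambda\,dq\bigr)\big|_Z \quad\text{of}\quad V^*\otimes M_{d-1}(H).
\]
We denote by $Y\subset B$ the zero scheme of the section $(f|_W,q|_W)$ of
\[
 \sN:=\Sym^dS^*(H)\oplus\Sym^2S^* .
\]
\end{definition}

On $\sI$ the element $\lambda$ is determined by~$f$, so $f\neq0$, and we write points of $\sI$ as $(f,W,Z)$. We get a morphism $\pi\colon\sI\to\p^N$ which pulls back the hyperplane class to~$H$. The locus $\sL_{n,d,k}$ is the closure of the set of regular forms in $\pi(\sI)$. Every component of $\sI$ has dimension at least
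\[
 e:=\dim B-(n+1)k=N-(n-1)(k-2).
\]

The isotropic $W$ form a smooth subscheme of codimension $3$ in~$G$. It is empty for $n=2$, it has two connected components for $n=3$, and it is irreducible for $n\ge4$. Thus $Y$ is empty or smooth of codimension $d+4$, with normal bundle $\sN|_Y$.

By means of $0\to Q^*\to V^*\to S^*\to0$, the section $\sigma$ projects to
\begin{equation}
\label{eq:tangential}
 \sigma'=\bigl(d(f|_W)-\tfrac12\lambda\,d(q|_W)\bigr)\big|_Z, \quad\text{a section of}\quad \sB:=S^*\otimes M_{d-1}(H).
\end{equation}
The remaining conditions are always independent. Indeed, $\Sym^{d-1}W^*$ surjects onto $H^0(\sO_Z(d-1))$ because $k\le d$, and so
\begin{equation}
\label{eq:normal}
 \{f\in R_d\mid f|_W=0\}\longrightarrow (V/W)^*\otimes H^0(\sO_Z(d-1)),\qquad f\longmapsto df|_Z
\end{equation}
is surjective, with kernel of dimension $N-d-(n-1)k$. We are left with a problem on binary forms.

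\begin{lemma}
\label{lemma:binary}
For a binary quadratic form $\kappa$, let $\sT(\kappa)$ be the scheme of triples $(Z,\varphi,\lambda)$ such that $d\varphi=\frac12\lambda\,d\kappa$ on $Z$, where $Z\subset\p^1$ has length $k$, $\varphi$ is a binary form of degree~$d$, and $\lambda\in H^0(\sO_Z(d-2))$. If $\kappa=0$, we also require $\varphi\ne0$. Then $\dim\sT(\kappa)\le d+1$.

If $\kappa$ is nondegenerate, the open part of $\sT(\kappa)$ where the Jacobian $\Jac(\varphi,\kappa)$ is not the zero form is irreducible and generically reduced of dimension $d+1$. At its general point, $\varphi$ is general and $\Jac(\varphi,\kappa)$ has simple roots. Its complement has dimension at most $d$, unless $k=d$ and $d$ is even.
\end{lemma}

\begin{proof}
Let $\kappa=st$. Since $d\kappa$ vanishes nowhere on $\p^1$, the condition says that $\Jac(\varphi,\kappa)=s\,\de_s\varphi-t\,\de_t\varphi$ vanishes on $Z$, and it determines~$\lambda$. For odd $d$, the linear map $\varphi\mapsto\Jac(\varphi,\kappa)$ is bijective. For even $d$, its kernel has dimension one, and its image consists of the forms in which $(st)^{d/2}$ has coefficient zero.

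If the Jacobian is nonzero, we write it as $gg'$, where $g$ is an equation of~$Z$. For odd $d$, the pair $([g],[g'])\in\p^k\times\p^{d-k}$ is arbitrary. For even $d$, it satisfies one bilinear equation of rank $\min(k,d-k)+1$. This defines a hyperplane of $\p^d$ if $k=d$, and an irreducible hypersurface if $k<d$. So the open part is irreducible. Its projection to $\varphi$ is dominant with finite fibers, and it is \'etale where the Jacobian has simple roots, as happens for $\varphi=s^d+t^d$. If the Jacobian is zero, $Z$ is arbitrary, and we get dimension $k$ for odd $d$ and $k+1$ for even~$d$.

Let $\kappa=t^2$, and let $o$ be the point $t=0$. The conditions are $\de_s\varphi=0$ and $\de_t\varphi=\lambda t$ on $Z$. Given $(Z,\varphi)$, there is at most one $\lambda$ if $o\notin Z$, and at most a one-dimensional family if $o\in Z$. If $\de_s\varphi\ne0$, there are finitely many $Z$ for each $\varphi$, and $o\in Z$ imposes a nontrivial condition on~$\varphi$. So the dimension is at most $d+1$. If $\de_s\varphi=0$, then $\varphi\in\C t^d$, and $o\in Z$ is a nontrivial condition on $Z$. So the dimension is at most $k+1$.

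Let $\kappa=0$, and suppose that $Z$ is supported at $j$ points. As $d\varphi$ vanishes on $Z$, the form $\varphi$ vanishes on the divisor $Z+Z_{\mathrm{red}}$, while $\lambda$ is arbitrary. The dimension is at most $j+(d+1-k-j)+k=d+1$.
\end{proof}

\begin{prop}
\label{proposition:incidence}
The irreducible components of $\sI$ are the following.
\begin{enumerate}
 \item A generically reduced component $\sI_0$ of dimension $e$. At its general point $q|_W$ is nondegenerate, $f|_W$ is general, and $\Jac(f|_W,q|_W)$ has simple roots.
 \item If $k=d$ is even, a component $\sI_1$ of dimension $e$, on which $\p(W)\subset\Eig f$ and $Z\subset\p(W)$ is arbitrary.
 \item If $n\ge3$ and $r\ge0$, the connected components of $\sI\cap Y$. They are smooth of dimension $e+r$. There are two of them for $n=3$, and one for $n\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:tangential} and \eqref{eq:normal}, the cone over the fiber of $\sI\setminus Y$ at $W$ is, up to removing the points with $(f,\lambda)=0$, an affine bundle of rank $N-d-(n-1)k$ over $\sT(q|_W)$. By Lemma~\ref{lemma:binary}, this fiber has dimension at most $N-(n-1)k=e-\dim G$. Hence every component of $\sI\setminus Y$ dominates~$G$.

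The nondegenerate $W$ form one orbit of $\SO_{n+1}(\C)$. So Lemma~\ref{lemma:binary} gives $\sI_0$ and, if $k=d$ is even, one more component $\sI_1$, on which $\Jac(f|_W,q|_W)=0$. On $\sI_1$ the part of $\nabla f|_W$ orthogonal to $W$ has degree $d-1$ and vanishes on $Z$, so it is zero. Therefore $\p(W)\subset\Eig f$.

On $Y$ we have $\sigma'=0$. By \eqref{eq:normal}, the scheme $\sI\cap Y$ is a projective bundle over the variety of pairs $(W,Z)$ with $W$ isotropic. Its dimension is
\[
 (2n-5+k)+\bigl(N-d-(n-1)k+k-1\bigr)=e+r .
\]
So its connected components are components of $\sI$ exactly when $r\ge0$.
\end{proof}

\section{The locus of forms with \texorpdfstring{$k$}{k} aligned eigenpoints}
\label{locus}

In this section $\sI'$ denotes either $\sI_0$ or one of the components in Proposition~\ref{proposition:incidence}(3). Let $J_W\subset R_d$ be the part of degree $d$ of the square of the ideal of $W$. Adding an element of $J_W$ to $f$ does not change $\nabla f|_W$, and it keeps $(f,W,Z)$ in~$\sI'$.

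For a general point $(f,W,Z)\in\sI'$ we fix an orthogonal decomposition $V=V'\oplus U$. If $W$ is nondegenerate, we take $V'=W$. If $W$ is isotropic, we take $V'=W\oplus W'$, with $W'$ isotropic and dual to $W$. Note that $U\neq0$, except when $W$ is isotropic and $n=3$. We denote by $w$ and $u$ the components of $x\in V$ in $W$ and in~$U$.

\begin{prop}
\label{proposition:regular}
For a general $(f,W,Z)\in\sI'$, the form $f$ is regular. If $U\neq0$, then $Z$ is the set of all the eigenpoints on $\p(W)$.
\end{prop}

\begin{proof}
Since $d\ge3$, the sections of $T_{\p^n}(d-2)$ given by $J_W$ generate this bundle outside $\p(W)$. By Bertini's theorem, $\Eig f$ is reduced and zero-dimensional there.

We have $\nabla f|_W=F+F'$, where $F$ has values in $W$ and $F'$ has values in $U$; in the isotropic case this holds because $f|_W=0$. The eigenpoints on $\p(W)$ are the common zeros of $F'$ and of the binary form $x\wedge F$ of degree $d$. The latter has simple roots. Indeed, on $\sI_0$ it is proportional to $\Jac(f|_W,q|_W)$, while in the isotropic case every $F\in W\otimes\Sym^{d-1}W^*$ occurs, so $F$ is general. If $k=d$, these roots are the points of $Z$. If $k<d$, then $F'$ is a general multiple of the equation of $Z$, and for $U\neq0$ it vanishes at no other root.

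It remains to show that $D_p$ is invertible at each eigenpoint $p\in\p(W)$. We write $D_p$ in blocks with respect to $V/\C p=(V'/\C p)\oplus U$. The first diagonal block is induced by $\Hess(f|_{V'})(p)-\lambda_p\Id$. The self-adjoint operator $\Hess(f|_{V'})(p)$ preserves $W$ and acts on it as $dF(p)$. The eigenvalues of $dF(p)$ are $(d-1)\lambda_p$, on $\C p$, and some $\mu$. Here $\mu\neq\lambda_p$, because $p$ is a simple root of $x\wedge F$. So for nondegenerate $W$ the first block is $\mu-\lambda_p\ne0$. For isotropic $W$, the Hessian acts on $V'/W\cong W^*$ as the transpose of $dF(p)$, and the first block has eigenvalues
\[
 \mu-\lambda_p,\qquad \mu-\lambda_p,\qquad (d-2)\lambda_p .
\]
They are nonzero, since a general $F$ vanishes nowhere on $\p(W)$.

Let $\Gamma_p\in\operatorname{End}(U)$ be the Schur complement of the first block in $D_p$. Let $C$ be a symmetric endomorphism of $U$ whose entries are forms of degree $d-2$ on $W$. Adding $\frac12\scl{C(w)u}{u}\in J_W$ to $f$ changes only the second diagonal block, and its effect is
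\begin{equation}
\label{eq:schur}
 \Gamma_p\longmapsto\Gamma_p+C(p).
\end{equation}
Hence $\Gamma_p$, and so $D_p$, is invertible for general $f$.
\end{proof}

In particular $\pi|_{\sI'}$ is generically finite. To see that one alignment does not force a second one, we deform $f$ so as to preserve the second and destroy the first.

\begin{prop}
\label{proposition:birational}
If $U\ne0$, the map $\sI'\to\pi(\sI')$ is birational.
\end{prop}

\begin{proof}
Suppose not. Then a general $f\in\pi(\sI')$ has two preimages $(f,W,Z)$ and $(f,W_1,Z_1)$, both general in $\sI'$, and $W\ne W_1$ by Proposition~\ref{proposition:regular}. Let $\ell$ be a linear form that vanishes on $W_1$ but not on $W$. For $\chi\in R_{d-3}$ and $u_0\in U$, the form $\psi=\ell^2\chi\scl{u_0}{x}$ lies in $J_{W_1}$, so it is tangent to $\pi(\sI')$ at $f$. By generic smoothness, it lifts to a tangent vector to $\sI'$ at $(f,W,Z)$.

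Take three points of $Z$, with representatives satisfying $p_1+p_2+p_3=0$, and put $\Gamma_i=\Gamma_{p_i}$. Along $f+\varepsilon\psi$, the eigenpoint $p_i$ has velocity
\[
 v_i=-D_{p_i}^{-1}\nabla\psi(p_i)=-\ell(p_i)^2\chi(p_i)\,D_{p_i}^{-1}u_0 .
\]
The points stay aligned to first order, that is, $v_i \bmod W$ is the image of $p_i$ under one linear map $W\to V/W$. So $v_1+v_2+v_3=0$ in $V/W$. The second diagonal block of $D_{p_i}^{-1}$ is $\Gamma_i^{-1}$, hence by projecting to $U$ we obtain
\begin{equation}
\label{eq:relation}
 \sum_{i=1}^3\ell(p_i)^2\chi(p_i)\,\Gamma_i^{-1}=0\qquad\text{for all }\chi\in R_{d-3}.
\end{equation}
The numbers $\ell(p_i)$ have sum zero and are not all zero.

If $d\ge5$, the three values $\chi(p_i)$ are arbitrary, and \eqref{eq:relation} is impossible.

If $d=4$, then \eqref{eq:relation} says that $\ell(p_i)^2\Gamma_i^{-1}$ does not depend on $i$. So the traces $\tau_i$ of the $\Gamma_i$ are proportional to the $\ell(p_i)^2$, and
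\[
 \tau_1^2+\tau_2^2+\tau_3^2=2(\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3).
\]
This fails for general $f$, because by \eqref{eq:schur} the three traces can be varied independently.

Let $d=3$ and $n\ge3$, so that $\sI'=\sI_0$ and $\dim U\ge2$. It is enough to find one point of $\sI_0$ where the $\Gamma_i^{-1}$ exist and are linearly independent. Take $W=\Span(e_0,e_1)$ and
\[
 f=\tfrac13(x_0^3+x_1^3)+\tfrac12\scl{C(w)u}{u},\qquad (p_1,p_2,p_3)=(e_0,e_1,-e_0-e_1).
\]
The $\lambda_{p_i}$ are $1,1,-1$, and $\Gamma_i=C(p_i)-\lambda_{p_i}\Id$. As $C$ is linear, the $\Gamma_i$ are arbitrary symmetric matrices with sum $-\Id$. We choose them general among the block diagonal ones with a first block of size $2$. These three blocks are linearly independent. The adjugate is a linear automorphism of the space of $2\times2$ matrices, so their inverses are independent too.

Finally, for $d=3$ and $n=2$, the regular cubics with two aligned triples form a locus of dimension $7<e$, by \cite[Section~5]{BGL} or by Section~\ref{configurations}.
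\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:components}]
Set $\sL^0=\pi(\sI_0)$. No form in $\pi(\sI_1)$ is regular. By Propositions~\ref{proposition:incidence} and~\ref{proposition:regular}, the locus $\sL_{n,d,k}$ is therefore the union of $\sL^0$, of dimension $e$, and, if $n\ge3$ and $r\ge0$, of the images of the components of $\sI\cap Y$. These have dimension
\[
 e+r=N-(n-3)(k-2)-d .
\]

We claim that in the latter case $\sL^0\not\subset\pi(\sI\cap Y)$. Otherwise, take a general point $(f,W_1,Z_1)$ of a subvariety of $\sI\cap Y$ mapping onto $\sL^0$, and let $(f,W,Z)\in\sI_0$. Both $f$ and $q$ vanish on $W_1$, whereas they have no common zero on $\p(W)$. So $W\cap W_1=0$, and we can choose coordinates each of which vanishes on $W$ or on $W_1$. Since $d\ge3$, this gives $J_W+J_{W_1}=R_d$. The image of the differential of $\pi|_{\sI\cap Y}$ at our point contains $J_{W_1}$. By generic smoothness it also contains the tangent space to $\sL^0$, hence $J_W$. So the differential is surjective, which is absurd because $\sI\cap Y$ is smooth of dimension less than~$N$.

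Since $e+r\ge e$, the claim also excludes the opposite inclusions. Together with Proposition~\ref{proposition:birational}, it shows that a general member of $\sL^0$ has only one aligned $k$-tuple.

Let now $n=3$ and $r\ge0$. If $f$ vanishes on an isotropic $W$, then $\nabla f|_W$ has values in $W^\perp=W$, so $\Eig f\cap\p(W)$ is cut out by one binary form of degree $d$. Thus the two components of $\sI\cap Y$ map onto the two loci described in (2). The isotropic quadric is $\p^1\times\p^1$, and $R_d$ surjects onto $H^0(\sO(d,d))$. So each locus is a cone over the image of a multiplication map
\[
 \p\bigl(H^0(\sO(1,0))\bigr)\times\p\bigl(H^0(\sO(d-1,d))\bigr)\longrightarrow\p\bigl(H^0(\sO(d,d))\bigr).
\]
A general curve of type $(d-1,d)$ is irreducible. Hence the two loci are distinct, and the map is birational onto its image. The degree is that of the Segre variety $\p^1\times\p^{d(d+1)-1}$, namely $d(d+1)$.
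\end{proof}

\section{Degrees of the components}
\label{degrees}

For $r>0$ and $n\ge3$ the scheme $\sI$ has excess dimension. One blow-up removes the excess.

\begin{proof}[Proof of Theorem~\ref{theorem:degrees}]
Let $\beta\colon\widetilde B\to B$ be the blow-up along $Y$, with exceptional divisor $E$. If $\varepsilon$ is a local equation of $E$, we have $(f|_W,q|_W)=\varepsilon\cdot(\varphi,\kappa)$, where $(\varphi,\kappa)$ vanishes nowhere and gives homogeneous coordinates on the fibers of $E=\p(\sN|_Y)$. By \eqref{eq:tangential},
\[
 \sigma'=\varepsilon\cdot\bigl(d\varphi-\tfrac12\lambda\,d\kappa\bigr)\big|_Z .
\]
So $\sigma$ lifts to a section $\widetilde\sigma$ of the kernel of $V^*\otimes M_{d-1}(H)\to\sB|_E$. This kernel is a vector bundle, and it is an extension of $\sB(-E)$ by $Q^*\otimes M_{d-1}(H)$.

We count the zeros of $\widetilde\sigma$ on $E$. There are $2n-5$ parameters for the isotropic $W$ and $3$ for $\kappa$. There are at most $d+1$ for $(Z,\varphi,\lambda)\in\sT(\kappa)$, by Lemma~\ref{lemma:binary}, and $N-d-(n-1)k$ for $f$, by \eqref{eq:normal}. We subtract $2$ for the scalings of $(f,\lambda)$ and of $(\varphi,\kappa)$, and get at most $e-1$. So the zero scheme of $\widetilde\sigma$ has no component in $E$. It has the expected dimension $e$, and its cycle is the strict transform of $\sI_0$, with multiplicity one, plus possibly a multiple of that of $\sI_1$. The fibers of $\pi|_{\sI_1}$ have positive dimension, so $H^e\cdot\sI_1=0$. By Proposition~\ref{proposition:birational},
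\[
 \deg\sL^0=\int_{\widetilde B}H^e\,c_{\mathrm{top}}\bigl(Q^*\otimes M_{d-1}(H)\bigr)\,c_{2k}\bigl(\sB(-E)\bigr).
\]
We have $\sum_{j\ge1}(-1)^{j-1}\beta_*E^j=s(\sN)\cap[Y]$ by \cite[Corollary~4.2.2]{Fulton}, and hence
\[
 \beta_*\,c_{2k}\bigl(\sB(-E)\bigr)=c_{2k}(\sB)-c_r(\sB-\sN)\,c_{d+4}(\sN).
\]

To integrate a class of top degree on $B$, written as a polynomial in $H$ with coefficients from $A$, one sets $H=1$, divides by $c(M_{d-2})$ and integrates over $A$. The substitution $H=1$ turns $c_{\mathrm{top}}(X(H))$ into $c(X)$, for any bundle $X$ on $A$. So the term $c_{2k}(\sB)$ contributes $c(M_{d-1})^{n+1}/c(M_{d-2})$. For the other term, $\sB-\sN=K(H)-\Sym^2S^*$, where $K=S^*\otimes M_{d-1}-\Sym^dS^*$ has virtual rank $r+3$. From
\[
 c_{r-j}(K(H))=\sum_i\binom{r+3-i}{r-j-i}c_i(K)H^{r-j-i}
\]
we see that $c_r(\sB-\sN)$ becomes $\rho$. The contribution is therefore $-\rho\,\Theta$.

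By \eqref{eq:normal}, the scheme $\sI\cap Y$ is cut out transversally on $Y$ by a section of $Q^*\otimes M_{d-1}(H)$. So $H^{e+r}\cdot[\sI\cap Y]=\int_A\Theta$. For $n\ge4$ and $r\ge0$, this is $\deg\sL^{\mathrm{iso}}$ by Proposition~\ref{proposition:birational}.
\end{proof}

The integrals reduce to Schubert calculus on $G$. Let $\zeta=c_1(\sO_A(1))$. The push-forward of $\zeta^{k+i}$ to $G$ is $s_i(\Sym^kS^*)$. The ideal sequence of $Z\subset\p(W)$ gives, in $K$-theory,
\begin{equation}
\label{eq:M}
 M_m=\Sym^mS^*-\Sym^{m-k}S^*(-\zeta)\qquad(m\ge k-2),
\end{equation}
where $\Sym^{-1}S^*=0$ and $\Sym^{-2}S^*=-\det S$.

\begin{proof}[Proof of Corollary~\ref{corollary:plane}]
Only the degree remains to be evaluated. Here $G$ is a plane; let $h$ be its hyperplane class and let $T_m=m(m+1)/2$. For $m\ge-2$, the class of $\Sym^mS^*$ is $T_{m+1}[\sO]-T_m[\sO(-1)]$. So $\zeta^{k+i}$ pushes forward to $\binom{T_k}{i}(-h)^i$, and \eqref{eq:M} gives
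\[
 c(M_m)=(1-h)^{-T_m}(1-\zeta-h)^{T_{m-k}}(1-\zeta)^{-T_{m-k+1}} .
\]
Put $\delta=d-k$, $\nu=2d-k$, $a=d^2-1$ and $b=\delta^2-1$. Since $3T_{j-1}-T_{j-2}=j^2-1$, we have
\[
 \frac{c(M_{d-1})^3}{c(M_{d-2})}=(1-h)^{-a}\sum_{j\ge0}\binom bj(-h)^j(1-\zeta)^{-(2\delta+1+j)} .
\]
Therefore
\[
 \deg\sL_{2,d,k}=\sum_{i+j+l=2}(-1)^{i+j}\binom{\nu+i+j}{k+i}\binom{T_k}{i}\binom bj\binom{a+l-1}{l}.
\]
After division by $\binom\nu k$, the sum of these six terms is
\begin{multline*}
 \frac{a(a+1)}2-(\nu+1)\,a\left(\frac k2+\frac b{2\delta+1}\right)\\
 +(\nu+1)(\nu+2)\left(\frac{k(k-1)}8+\frac{2kb+(\delta-1)(\delta^2-2)}{4(2\delta+1)}\right)\\
 =\frac{k(k-1)}{8(2\delta+1)}\Bigl((2\delta+1)d^2+3d+(\delta+1)(\delta+2)\Bigr).
\end{multline*}
We conclude by $k(k-1)\binom\nu k=(2\delta+1)(2\delta+2)\binom\nu{k-2}$.
\end{proof}

\begin{es}
For plane quartics, $\deg\sL_{2,4,3}=165$ and $\deg\sL_{2,4,4}=45$. For $k=d$, the first term in the formula for $\deg\sL^0$ reduces to the number $\int_Gc_{2n-2}(Q\otimes\Sym^{d-1}S^*)$ of \cite{FV}. When $n=3$, this number is $238$ for $d=3$ and $3030$ for $d=4$. So $\sL_{3,3,3}$ is irreducible of codimension $2$ and degree $238$, whereas $\sL_{3,4,4}$ has three components of codimension $4$, of degrees $2990$, $20$ and~$20$.
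\end{es}

\section{Loci of configurations of the seven eigenpoints}
\label{configurations}

From now on $n=2$ and $d=3$. On the way to Theorem~\ref{theorem:cubics} we recover the list of strict configurations found in \cite[Section~7]{BGL}. The varieties $X_2$ and $X_3$ correspond to the two seven-dimensional families given in \cite[Section~4]{BGL} by the conditions $\delta_1=0$ and $\delta_2=0$.

\begin{definition}
A line $a^\perp$ is \emph{invariant} for a cubic $f$ if $\de_af=ab$ for some linear form $b$. A point $P$ is a \emph{center} of $f$ if $\de_Pf\in\Span(P^2,q)$. Two lines $a_1^\perp$ and $a_2^\perp$ are \emph{orthogonal} if $\scl{a_1}{a_2}=0$.
\end{definition}

Let $a_1,a_2$ be linearly independent and let $P=a_1\times a_2$. A cubic with $\de_{a_i}f=a_ib_i$ for $i=1,2$ exists if and only if $\de_{a_2}(a_1b_1)=\de_{a_1}(a_2b_2)$, that is,
\begin{equation}
\label{eq:compatibility}
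 \scl{a_1}{a_2}(b_1-b_2)+\scl{b_1}{a_2}a_1-\scl{b_2}{a_1}a_2=0 ,
\end{equation}
and it is then unique up to adding a multiple of $P^3$.

\begin{lemma}
\label{lemma:centers}
Two distinct invariant lines that are not orthogonal meet at a center. Moreover, if $f$ is regular:
\begin{enumerate}
 \item a line is invariant if and only if it contains three eigenpoints, and two invariant lines meet at an eigenpoint;
 \item a center is an eigenpoint, and the line joining it to any other eigenpoint is invariant;
 \item a point is a center if and only if it lies on three invariant lines.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\scl{a_1}{a_2}\ne0$, then \eqref{eq:compatibility} gives $\scl{b_1}P=\scl{b_2}P=:\gamma$. So $\de_{a_i}\de_Pf=\gamma a_i$. The quadric $\de_Pf-\gamma q/2$ is killed by $\de_{a_1}$ and $\de_{a_2}$, hence it is a multiple of $P^2$.

(1) The quadric $\de_af=\scl a{\nabla f}$ vanishes at the eigenpoints on $a^\perp$, so three of them force invariance. Conversely, invariance means that $\nabla f$ maps $a^\perp$ to itself. Then $\Eig f\cap a^\perp$ is cut out by a binary cubic, and it consists of three points by regularity. Also, $\nabla f$ preserves the intersection of two invariant lines.

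(2) If $\de_Pf=\alpha P^2+\gamma q$, then $\nabla f(P)=(\alpha\scl PP+\gamma)P$. Let $a^\perp$ join $P$ to another eigenpoint $P'$. Since $\de_P\de_af=2\gamma a$, the restriction of $\de_af$ to $a^\perp$ has a double zero at $P$. It vanishes at $P'$ too, so it is zero.

(3) By (1) and (2), the six eigenpoints other than a center lie in pairs on three invariant lines through it. For the converse, we check that three concurrent lines cannot be pairwise orthogonal. We may assume $a_3=a_1+a_2$, and orthogonality would make $\Span(a_1,a_2)$ isotropic, which is impossible in $\C^3$.
\end{proof}

The Fermat cubic $x^3+y^3+z^3$ is regular, and the coordinate points are centers of it. It lies on $X_2$, $X_3$, $X_5$ and, by the next proposition, on $X_8$. So, once these varieties are known to be irreducible, their general members are regular.

\subsection*{Configuration \texorpdfstring{$(C_8)$}{C8}}
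Let $\Lambda$ be the five-dimensional space of symmetric $3\times3$ matrices modulo $\C\,\Id$. The expression $\det(v,Xv,X'v)$ is cubic in $v$, skew in $X,X'$, and zero for $X=\Id$. So there is a unique linear map
\[
 R_3\longrightarrow{\textstyle\bigwedge^2}\Lambda^*,\quad f\longmapsto\omega_f,\qquad\text{with}\quad\omega_{v^3}(X,X')=\det(v,Xv,X'v).
\]
We set $X_8:=\{[f]\mid\omega_f\wedge\omega_f=0\}$.

\begin{prop}
\label{proposition:omega}
A point $P$ is a center of $f$ if and only if $PP^t\in\ker\omega_f$. The map $f\mapsto\omega_f$ is an isomorphism, so $X_8\cong\mathrm{Gr}(2,5)$ has dimension $6$ and degree $5$. Every cubic with two centers lies on $X_8$, and every regular cubic on $X_8$ has its eigenpoints in a strict $(C_8)$ configuration.
\end{prop}

\begin{proof}
Let $K_P$ be the skew matrix of $v\mapsto P\times v$. We have
\[
 \omega_f(PP^t,X)=-\tfrac16\operatorname{tr}\bigl(XK_P\Hess f(P)\bigr).
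\]
Indeed, by linearity it suffices to take $f=v^3$, and then both sides equal $-\scl Pv\scl{P\times v}{Xv}$. Thus $PP^t\in\ker\omega_f$ if and only if $K_P\Hess f(P)$ is skew, that is, $\Hess f(P)$ commutes with $K_P$. The matrix $K_P$ either has three distinct eigenvalues or is nilpotent of rank $2$. So its commutant is spanned by $\Id$, $K_P$ and $K_P^2=PP^t-\scl PP\Id$, and the symmetric matrices in it are the combinations of $\Id$ and $PP^t$. As $\Hess f(P)$ is the Hessian of $\de_Pf$, the first assertion follows.

If $\omega_f=0$, every point is a center, hence an eigenpoint. Then $f$ is invariant under $\SO_3(\C)$ and has odd degree, so $f=0$. Both spaces have dimension $10$, so the map is an isomorphism.

For distinct points $P,P'$, the matrices $PP^t$, $P'P'^t$ and $\Id$ are independent. So two centers force $\dim\ker\omega_f\ge2$, and $\omega_f$ has rank $2$.

For general $f\in X_8$, the kernel of $\omega_f$ is a general subspace of codimension $2$ in $\Lambda$. The centers are then cut out by two general conics of a base point free system, so they are four points, no three of them aligned. By Lemma~\ref{lemma:centers}, the six sides of this quadrangle are invariant, and its three diagonal points are eigenpoints. This is $(C_8)$. The condition is closed among regular cubics, so it holds for all regular $f\in X_8$. A further alignment would give the Fano plane.
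\end{proof}

\subsection*{Configurations \texorpdfstring{$(C_3)$}{C3} and \texorpdfstring{$(C_5)$}{C5}}
The other configurations are also governed by the centers.

\begin{lemma}
\label{lemma:classification}
Let $f\notin X_8$ be a regular cubic with at least two invariant lines.
\begin{enumerate}
 \item If $f$ has no center, its configuration is a strict $(C_2)$, and the two invariant lines are orthogonal.
 \item Otherwise $f$ has exactly one center $P$. Its configuration is a strict $(C_5)$ if $\scl PP\ne0$ and $\de_Pf\in\Span(P^2)$, and a strict $(C_3)$ if not.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lemma:centers}, the invariant lines are pairwise orthogonal and no three are concurrent. If there were three, we could take them to be the coordinate lines of an orthonormal basis. Then no variable would appear with exponent one in $f$. So $f\in\Span(x^3,y^3,z^3)$, and $f$ would have centers.

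(2) The center is unique by Proposition~\ref{proposition:omega}, and it lies on three invariant lines $a_i^\perp$. An invariant line $a^\perp$ missing $P$ meets them at points which are not centers. So $a$ is orthogonal to all the $a_i$, that is, $a=P$. The line $P^\perp$ misses $P$ and is invariant exactly when $\scl PP\ne0$ and $\de_Pf\in\Span(P^2)$.
\end{proof}

\begin{prop}
\label{proposition:X3X5}
The variety $X_3$ is irreducible of dimension $7$ and degree $16$. The variety $X_5$ is irreducible of dimension $6$ and degree $22$. Their general members give a strict $(C_3)$ and a strict $(C_5)$ configuration, respectively.
\end{prop}

\begin{proof}
For every $P\in\p^2$, the map $\de_P\colon R_3\to R_2$ is surjective, and $P^2$, $q$ are independent. So we have surjections of vector bundles on $\p^2$
\[
 R_3\otimes\sO\longrightarrow\frac{(R_2/\C q)\otimes\sO}{\sO(-2)}\otimes\sO(1),\qquad
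 R_3\otimes\sO\longrightarrow\frac{R_2\otimes\sO}{\sO(-2)}\otimes\sO(1).
\]
Their projectivized kernels are a $\p^5$-bundle and a $\p^4$-bundle, which map onto $X_3$ and $X_5$. A regular cubic has finitely many centers, so $X_3$ and $X_5$ are irreducible of dimensions $7$ and $6$. Neither lies in $X_8$, because $\mathrm{Gr}(2,5)$ contains no linear $\p^4$. Hence their general members have one center, the two maps are birational, and Lemma~\ref{lemma:classification} gives the configurations.

The degrees are the second Chern classes of the two quotient bundles. They are the coefficients of $h^2$ in $(1+h)^5/(1-h)$ and in $(1+h)^6/(1-h)$, namely $16$ and $22$.
\end{proof}

\subsection*{Configuration \texorpdfstring{$(C_2)$}{C2}}
Here we count all the pairs of invariant lines, and subtract those that come from $X_3$.

\begin{prop}
\label{proposition:X2}
The variety $X_2$ is irreducible of dimension $7$ and degree $33$. It contains every cubic with two distinct orthogonal invariant lines, and its general member gives a strict $(C_2)$ configuration.
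\end{prop}

\begin{proof}
On the plane of the points $a$, let $\sF$ be the cokernel of the map $R_1\otimes\sO\to R_2\otimes\sO(1)$ given by $b\mapsto ab$, as in \cite[Section~2]{FV}. It has rank $3$ and $c(\sF)=1+6h+15h^2$. A cubic $f$ defines the section $a\mapsto\de_af$ of $\sF$, whose zeros are the invariant lines.

Let $\Pi$ be the blow-up of $\p^2\times\p^2$ along the diagonal, with exceptional divisor $E$. A point of $\Pi$ defines a subscheme $\xi\subset\p^2$ of length $2$. The spaces $H^0(\sF|_\xi)$ form a bundle $\sF^{[2]}$, with
\[
 0\longrightarrow\sF_2(-E)\longrightarrow\sF^{[2]}\longrightarrow\sF_1\longrightarrow0,
\]
where subscripts denote pull-backs from the two factors. Let $\sZ\subset\p^9\times\Pi$ be the zero scheme of the induced section of $\sO(1)\boxtimes\sF^{[2]}$. Its components have dimension at least $7$.

Outside $E$, the fiber of $\sZ\to\Pi$ is described by \eqref{eq:compatibility}. This linear system in $(b_1,b_2)$ has rank $3$ if $\scl{a_1}{a_2}\neq0$, and rank $2$ otherwise. At a point $\xi=a+\varepsilon a'$ of $E$, the conditions are $\de_af=ab$ and $\de_{a'}f=a'b+ab'$. They are compatible if and only if
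\[
 \scl aa\,b'+\scl ab\,a'+\bigl(\scl a{b'}-\scl b{a'}\bigr)a=0 .
\]
This system in $(b,b')$ has rank $3$ if $\scl aa\ne0$, and rank $2$ otherwise. The divisor $\Delta\subset\Pi$ of equation $\scl{a_1}{a_2}=0$ does not contain $E$, so it is irreducible. We have shown that $\sZ$ is, as a set, a $\p^3$-bundle over $\Pi\setminus\Delta$ and a $\p^4$-bundle over $\Delta$. Hence it has two components, both of dimension $7$: we call $\sZ_3$ the one dominating $\Pi$, and $\sZ_2$ the one over $\Delta$.

Both are generically reduced. Indeed, where $P=a_1\times a_2$ is not isotropic, \eqref{eq:compatibility} splits into the reduced equation $\scl{a_1}{a_2}\scl{b_1-b_2}P=0$ and a linear system of constant rank $2$ in the projections of $b_1,b_2$ to $P^\perp$.

The $\SO_3(\C)$-orbit of the pair of lines $x=0$, $y=0$ is dense in $\Delta$. The fiber over this pair consists of the cubics
\[
 f=\alpha_1x^3+\alpha_2y^3+\alpha_3z^3+\alpha_4x^2z+\alpha_5y^2z .
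\]
So $\sZ_2$ maps onto $X_2$, which therefore contains all the cubics with two distinct orthogonal invariant lines. A regular cubic has finitely many invariant lines, so $\dim X_2=7$. For $\alpha_4\ne\alpha_5$, the common point of the two lines is not a center. Hence a general $f\in X_2$ does not give a strict $(C_3)$, and $X_2\ne X_3$. It follows that a general $f\in X_2$ has no center, so it gives a strict $(C_2)$, and $\sZ_2\to X_2$ has degree $2$.

By Lemma~\ref{lemma:centers}, the component $\sZ_3$ maps to $X_3$. A general $f\in X_3$ has three invariant lines, no two of them orthogonal since $f\notin X_2$. So $\sZ_3\to X_3$ has degree $6$, and
\begin{equation}
\label{eq:double}
 \int_\Pi c_4(\sF^{[2]})=2\deg X_2+6\deg X_3 .
\end{equation}
On $\Pi$ we have $h_1^2h_2^2=1$, $h_ih_jh_lE=0$, $h_ih_jE^2=-1$ and $h_iE^3=-3$. The left hand side of \eqref{eq:double} is thus
\[
 15h_1^2\,(15h_2^2-12h_2E+3E^2)+6h_1\,(-15h_2^2E+6h_2E^2-E^3)=180-18=162 .
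\]
Therefore $\deg X_2=(162-96)/2=33$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cubics}]
The first row of Table~\ref{table:loci} is \cite[Section~5]{BGL}. By Propositions~\ref{proposition:omega}, \ref{proposition:X3X5}, \ref{proposition:X2} and Lemma~\ref{lemma:classification}, a regular cubic with two or more alignments gives a strict $(C_j)$ for some $j\in\{2,3,5,8\}$, and the closure of the set of such cubics is $X_j$. So, for $i\ge2$, the locus of $(C_i)$ is the union of the $X_j$ such that $(C_j)$ contains $(C_i)$ up to renumbering. These values of $j$ are $2,3,5,8$ for $i=2$; they are $3,5,8$ for $i=3$; they are $5,8$ for $i=4,5$; and $j=8$ for $i=6,7,8$. Finally, $X_5\cup X_8\subset X_3$, while $X_2\ne X_3$ and $X_5\ne X_8$. This gives the table.
\end{proof}

\subsection*{Final remark}
Apart from plane cubics, we have only considered eigenpoints on a single line. We do not know the components of the loci of forms with several prescribed alignments when $d\ge4$ or $n\ge3$.

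\end{document}
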